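\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}

\newcommand{\So}{\mathcal{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}
\newtheorem{te}{Theorem}
\newtheorem*{teo}{Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem*{notation}{Notation}

\title{A short proof of the Thompson-like characterization of solubility for products of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Thompson, the solubility of a finite group is decided by its two-generated subgroups. Hauck, Kazarin, Mart\'{\i}nez-Pastor and P\'erez-Ramos extended this to products $G=AB$: the subgroup $[A,B]$ is soluble as soon as $\langle a,b\rangle$ is soluble for all $a\in A$ and $b\in B$ of coprime prime power orders. Their proof runs through the maximal factorizations of the almost simple groups. We give a short proof which needs no information about factorizations of simple groups. It rests on the fact, proved here, that for each non-abelian finite simple group there is one prime $r$ such that every non-trivial automorphism generates an insoluble group with some subgroup of order $r$.
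\end{abstract}

\section{Introduction}

Two questions meet in this paper. The first asks how much of a finite group can be seen in its two-generated subgroups. The second asks how the structure of a product $G=AB$ depends on the way its factors interact. The model answer to the first question is the following.

\begin{teo}[Thompson \cite{T}]
Every insoluble finite group has an insoluble subgroup with two generators.
\end{teo}

There is a version for single elements. We write $G_{\So}$ for the soluble radical of $G$.

\begin{teo}[Guralnick, Kunyavski\u{\i}, Plotkin, Shalev \cite{GKPS}]
An element $x$ of a finite group $G$ lies outside $G_{\So}$ exactly when $\langle x,y\rangle$ is insoluble for some $y\in G$.
\end{teo}

Guest and Levy \cite{GL} showed that $y$ can be taken of odd prime power order, and also that it can be taken to be a $2$-element when $x$ has odd order. The link with the second question is a notion due to Carocca \cite{C96}, which we need only for the class $\So$ of finite soluble groups.

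\begin{de}
Two subgroups $A$, $B$ of a group are called \emph{$\So$-connected} when each element of $A$ generates a soluble group with each element of $B$.
\end{de}

From now on all groups, other than algebraic groups and lattices, are finite. Carocca \cite{C} proved that a product of two soluble $\So$-connected subgroups is soluble. The next theorem contains this result and the two theorems above; for further applications see \cite{GHKMP}.

\begin{main}[Hauck, Kazarin, Mart\'{\i}nez-Pastor, P\'erez-Ramos \cite{HKMP}]
For a group $G$ with subgroups $A$ and $B$ such that $G=AB$, these conditions are equivalent:
\begin{itemize}
\item[(1)] $A$ and $B$ are $\So$-connected.
\item[(2)] $\langle a,b\rangle$ is soluble whenever $a\in A$ is a $p$-element and $b\in B$ is a $q$-element for distinct primes $p$ and $q$.
\item[(3)] $[A,B]\le G_{\So}$.
\end{itemize}
\end{main}

The proof in \cite{HKMP} is the only one known to us. It examines one by one the maximal factorizations of the almost simple groups of Lie type and of sporadic type, classified in \cite{LPS,HLS}. Its reduction to that case uses further consequences of the classification of simple groups, among them the theorems of \cite{GL}. Our aim is a proof that uses none of these results. We replace them by the following concept, in which no factorization appears.

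\begin{de}
Let $L$ be a non-abelian simple group, regarded as a subgroup of $\Aut(L)$. A prime $r$ is \emph{admissible} for $L$ if $r\nmid|\Out(L)|$ and the Sylow $r$-subgroups of $L$ are cyclic and non-trivial. An admissible prime $r$ is a \emph{test prime} for $L$ if for every $1\ne x\in\Aut(L)$ there is a subgroup $R\le L$ of order $r$ such that $\langle R,x\rangle$ is insoluble.
\end{de}

For example, $3$ is admissible for $A_5$ but is not a test prime, since a transposition and a $3$-cycle always generate a soluble group.

In Section~2 we show that every non-abelian simple group has a test prime. The main point is that, by a short argument with the principal block, only automorphisms normalizing a subgroup of order $r$ need to be considered. This lets us descend from $L$ to a subgroup in which the assertion is easy. We do use the list of simple groups, with textbook facts about groups of Lie type and standard data on the sporadic groups. Section~3 deduces the Main Theorem directly. The result on independent primes obtained along the way in \cite{HKMP} is neither needed nor recovered.

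Several ingredients have earlier sources. Guralnick and Kantor \cite{GK} found, for each non-trivial element of an almost simple group, a partner with which it generates a group containing the socle. Their partners need not have prime power order, and in \cite{GL} the prime may depend on the element. Soluble overgroups of elements of large prime order were studied in \cite{AI,ACK}, and such primes are basic to \cite{HKMP}. Averaging principal block characters over a conjugacy class is familiar from Glauberman's $Z^*$-theorem; see \cite[Chapter~7]{N}. In Section~3, the opening observation and steps (i) and (ii) follow \cite{HKMP}, and the device of distributing generators over several simple factors is found in \cite{GKPS,GL,HKMP}.

\section{The almost simple case}

This section establishes the following statement.

\begin{te}\label{test}
Every non-abelian simple group has a test prime.
\end{te}

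\begin{notation}
$L$ is a non-abelian simple group, $r$ is an admissible prime for $L$, and $R\le L$ has order $r$. Thus the subgroups of order $r$ in $\Aut(L)$ are exactly the $L$-conjugates of $R$. The $r$-part of an integer $n$ is written $n_r$.
\end{notation}

Suppose that $R\le H\le\Aut(L)$ with $H$ soluble, and let $K=O_{r'}(H)$. The subgroup $O_r(H/K)$ contains its centralizer in $H/K$, so it is the whole cyclic Sylow $r$-subgroup. A non-trivial $r'$-automorphism of a cyclic $r$-group acts non-trivially on the subgroup of order $r$. Therefore
\begin{equation}\label{sol}
\begin{gathered}
KR\unlhd H,\text{ and every $r'$-element of $H\setminus K$}\\
\text{acts non-trivially on $KR/K$.}
\end{gathered}
\end{equation}

We shall recognize test primes by two criteria, Lemmas~\ref{base} and~\ref{descent}.

\begin{lem}\label{base}
The prime $r$ is a test prime for $L$ if the following holds:
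\begin{itemize}
\item[\textup{(C)}] for each prime $\ell\ne r$, every $\ell$-subgroup of $L$ normalized by $R$ is centralized by $R$.
\end{itemize}
\end{lem}

\begin{proof}
Let $H$ and $K$ be as above. By coprime action $K\cap L$ is generated by $R$-invariant Sylow subgroups, so $R$ centralizes it. Now $(K\cap L)\times R=KR\cap L$ is normal in $H$, whence $R\unlhd H$. So if $\langle R^g,x\rangle$ is soluble for all $g\in L$, then $x$ normalizes every conjugate of $R$. The elements that normalize every conjugate of $R$ form a normal subgroup of $\Aut(L)$ not containing $L$. Hence $x=1$.
\end{proof}

We recall two facts about the set $B_0$ of irreducible characters in the principal $r$-block of a group $X$. Let $1\neq y\in X$ be an $r$-element.
\begin{itemize}
\item[(B1)] If $C_X(y)$ has a normal $r$-complement and $\chi\in B_0$, then $\chi(h)=\chi(y)$ for all $h\in X$ whose $r$-part is conjugate to $y$. This follows from Brauer's second and third main theorems; see \cite[Theorem~7.7]{N}.
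\item[(B2)] $\sum_{\chi\in B_0}\chi(1)\chi(y)=0$; see \cite[Corollary~3.7]{N}.
\end{itemize}

\begin{lem}\label{block}
Let $x\in\Aut(L)$ have prime order different from $r$, and suppose that $\langle R^g,x\rangle$ is soluble for all $g\in L$. Then some conjugate of $R$ is normalized but not centralized by $x$.
\end{lem}

\begin{proof}
Put $X=L\langle x\rangle$ and $R=\langle y\rangle$. By Burnside's transfer theorem, $C_X(y)$ has a normal $r$-complement. In (B2) the characters with $L$ in their kernel, the trivial one among them, contribute positive terms. So some $\chi\in B_0$ satisfies $\chi(y)\ne0$ and $L\nleq\ker\chi$. This $\chi$ is faithful.

Suppose that $x\in O_{r'}(\langle y^g,x\rangle)$ for every $g\in X$. Then the $r$-part of $y^gx$ is congruent to $y^g$ modulo this normal $r'$-subgroup, and so is conjugate to $y^g$ by Sylow's theorem. By (B1) and Schur's lemma,
\[
\chi(y)=\frac1{|X|}\sum_{g\in X}\chi(y^gx)=\frac{\chi(y)\chi(x)}{\chi(1)}.
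\]
Thus $x\in\ker\chi=1$, a contradiction. After replacing $R$ by a conjugate, we therefore have $x\notin K=O_{r'}(H)$, where $H=\langle R,x\rangle$. By \eqref{sol}, $x$ acts non-trivially on $KR/K$.

It remains to prove the following. If $H=KR\langle x\rangle$ is soluble, $K$ is a normal $r'$-subgroup, $KR\unlhd H$, and $x$ has prime order and acts non-trivially on $KR/K$, then $x$ normalizes an $H$-conjugate of $R$. We use induction on $|K|$, the case $K=1$ being clear. Let $V\le K$ be minimal normal in $H$. By induction applied to $H/V$, we may assume that $x$ normalizes $VR$. Then $x$ normalizes $W=[V,R]$, and $V=W\times C_V(R)$. By the Frattini argument $M=N_{VR\langle x\rangle}(R)$ complements $W$ in $VR\langle x\rangle$. After extension of scalars, $W$ is a direct sum of eigenspaces for non-trivial characters of $R$, and $\langle x\rangle$ permutes these freely. Hence $H^1(\langle x\rangle,W)=0$. So the complements $\langle x\rangle$ and $M\cap W\langle x\rangle$ to $W$ in $W\langle x\rangle$ are conjugate, and $x$ lies in a conjugate of $M$.
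\end{proof}

\begin{lem}\label{descent}
Let $S\le L$ be a quasisimple subgroup that contains $R$ as a non-central subgroup and is normalized by $N_{\Aut(L)}(R)$. If $r$ is a test prime for $S/Z(S)$, then it is a test prime for $L$.
\end{lem}

\begin{proof}
Suppose that $1\ne x\in\Aut(L)$ generates a soluble group with every conjugate of $R$. Passing to a power, we may assume that $x$ has prime order. If this order is $r$, then $\langle x\rangle$ is conjugate to $R$; if not, Lemma~\ref{block} applies. So after conjugation either $x$ generates $R$, or $x$ normalizes $R$ without centralizing it. In both cases $x$ normalizes $S$ and acts non-trivially on $S/Z(S)$. Hence for some $g\in S$ the group $\langle R^g,x\rangle$ induces an insoluble group on $S/Z(S)$, a contradiction.
\end{proof}

\subsection{Alternating groups}

Let $L=A_n$ with $n\ne6$; the group $A_6\cong L_2(9)$ is covered below. Let $r$ be the largest prime not exceeding $n$. Then $r\ge5$, and $2r>n$ by Bertrand's postulate, so $r$ is admissible. In $A_r$ condition (C) holds, since by Galois' theorem a soluble transitive group of degree $r$ has a normal subgroup of order $r$. For general $n$, apply Lemma~\ref{descent} to the alternating group $S\cong A_r$ on the support of $R$.

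\subsection{Groups of Lie type}

Our references for orders, automorphisms, parabolic subgroups and tori are \cite{GLS,MT}. We write $L_m^+=L_m$ and $L_m^-=U_m$, and identify a sign $\eps$ with $\pm1$. The groups $U_4(2)$, $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ are treated as $PSp_4(3)$, $L_2(9)$, $U_3(3)$ and $L_2(8)$. The groups $F_4(2)$ and ${}^2F_4(2)'$ are left to Section~\ref{spor}.

\begin{notation}
Let $q=p^f$ with $p$ prime. If $kf\ge3$ and $p^{kf}\ne64$, then by Zsigmondy's theorem \cite{Z} there is a prime modulo which $p$ has order $kf$. We write $r_k$ for any such prime, so that $r_k\equiv1\pmod{kf}$. For $q=4$ we also put $r_3=7$. In all cases $r_k\nmid f$, and $q$ has order $k$ modulo $r_k$.
\end{notation}

A prime divisor of $|\Out(L)|$ divides $6f$, or else $L=L_m^\eps(q)$ and it divides $q-\eps$. Hence none of the primes $r$ chosen below divides $|\Out(L)|$.

\subsubsection{Groups with a representation of small degree}

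We use a theorem of It\^o \cite[Theorem~14.6]{I}: a soluble subgroup of $GL_n(\mathbb C)$ has a normal Sylow $r$-subgroup for each prime $r>n+1$. We also use the Borel--Tits theorem \cite[Theorem~3.1.3]{GLS}: the normalizer in $L$ of a non-trivial $p$-subgroup lies in a proper parabolic subgroup.

\begin{lem}\label{ito}
Suppose that $L$ embeds in $PGL_n(\overline{\mathbb F}_p)$, that $r>n+1$, and that $r$ divides the order of no proper parabolic subgroup of $L$. Then \textup{(C)} holds.
\end{lem}

\begin{proof}
Let $Q\ne1$ be an $\ell$-subgroup normalized by $R$, where $\ell\ne r$. We have $r\ne p$ by hypothesis, and $\ell\ne p$ by the Borel--Tits theorem. So the preimage of $QR$ in $SL_n(\overline{\mathbb F}_p)$ is a soluble $p'$-group, and its natural representation lifts to characteristic zero. By It\^o's theorem $R\unlhd QR$, that is, $[Q,R]=1$.
\end{proof}

\begin{table}[H]
\[
\begin{array}{|l|c|c|c|}\hline
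L & r & r\ge & n\\ \hline
L_2(q),\ f\ge2,\ q\ne8 & r_2 & 5 & 2\\
L_d(q),\ d\text{ an odd prime} & r_d & 2d+1 & d\\
U_d(q),\ d\text{ an odd prime},\ (d,q)\ne(3,2) & r_{2d} & 2d+1 & d\\
Sp_4(q),\ {}^2B_2(q),\ q=2^f>2 & r_4 & 13 & 4\\
G_2(q),\ q>2 & r_3\text{ or }r_6 & 13 & 7\\
{}^2G_2(q),\ q>3 & r_6 & 19 & 7\\
{}^3D_4(q) & r_{12} & 13 & 8\\
F_4(q),\ {}^2F_4(q),\ q=2^f>2 & r_{12} & 37 & 26\\ \hline
\end{array}
\]
\caption{Groups covered by Lemma~\ref{ito}}\label{t1}
\end{table}

The lower bounds in Table~\ref{t1} hold because $r_k$ is an odd prime congruent to $1$ modulo $kf$, or by definition in the case of $L_3(4)$. For $G_2(q)$ we take $r_6$ if $f\ge2$. If $f=1$, then $r_3$ and $r_6$ are distinct primes congruent to $1$ modulo $6$, and we take the larger.

In each line $r=r_k$ divides just one cyclotomic factor in the order formula for $L$, namely $\Phi_k(q)$. This factor occurs once, a Sylow $r$-subgroup lies in a cyclic torus, and $r$ divides the order of no Levi factor of a proper parabolic subgroup. So $r$ is admissible, and it is a test prime by Lemmas~\ref{ito} and~\ref{base}.

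Two cases of $L_2(q)$ are missing from the table.

\begin{itemize}
\item[\textbf{a)}] $L=L_2(p)$, $p\ge5$. Take $r=p$. Any two distinct conjugates of $R$ generate $L$. So $R$ is normal in every proper subgroup containing it, and (C) holds.

\item[\textbf{b)}] $L=L_2(8)$. Take $r=7$. An element $1\ne x\in\Aut(L)$ moves at least six points of the projective line. Choose two of them, $\alpha$ and $\beta$, with $\beta\ne\alpha^x$, and let $R$ be their pointwise stabilizer in $L$. If $H\le\Aut(L)$ is soluble and contains $R$, then $H\cap L$ is $R$, $D_{14}$, or the stabilizer $2^3{:}7$ of $\alpha$ or of $\beta$. So $H$ stabilizes $\alpha$, $\beta$ or $\{\alpha,\beta\}$, and $x\notin H$.
\end{itemize}

\subsubsection{The remaining families}

Write $L=O^{p'}(\bG^F)$, where $\bG$ is a simple algebraic group of adjoint type with root system $\Sigma$, and $F$ is a Frobenius endomorphism. Each automorphism of $L$ extends to a bijective endomorphism of $\bG$ commuting with $F$ \cite[Section~2.5]{GLS}, which we denote by the same letter. Recall that if $r$ is a good prime for $\bG$, then $\mathbb Z\Sigma/\mathbb Z\Sigma_1$ has no $r$-torsion for any closed subsystem $\Sigma_1$ \cite[I.4]{SS}. All primes $r\ge7$ are good, and so is $5$ outside type $E_8$.

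\begin{lem}\label{torus}
Let $r\ne p$ be good for $\bG$. Let $\bT_0\ge R$ be an $F$-stable torus with no proper non-trivial $F$-stable subtorus, and suppose that $|\bT_0^F|_r=|\bG^F|_r$. Then every $x\in N_{\Aut(L)}(R)$ normalizes $\bT_0$.
\end{lem}

\begin{proof}
We first show that any $F$-stable torus $\bT_1\ge R$ commuting with $\bT_0$ contains $\bT_0$. Otherwise $\bT_0\cap\bT_1$ is finite. Isogenous tori have the same number of $F$-fixed points, so $|(\bT_0\bT_1)^F|=|\bT_0^F|\,|\bT_1^F|$. The $r$-part of this number exceeds $|\bG^F|_r$, which is absurd.

The reductive group $\bC=C_{\bG}(R)^\circ$ contains $\bT_0$, and its roots form a closed subsystem $\Sigma_1$. The order of $Z(\bC)/Z(\bC)^\circ$ divides that of the torsion subgroup of $\mathbb Z\Sigma/\mathbb Z\Sigma_1$, so $R\le Z(\bC)^\circ$. By the first paragraph $\bT_0\le Z(\bC)^\circ$. As $x$ normalizes $\bC$, also $\bT_0^x\le Z(\bC)^\circ$. The first paragraph now applies to $\bT_1=\bT_0^x$ and gives $\bT_0^x=\bT_0$.
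\end{proof}

\noindent\textbf{a)} $L$ is one of the groups in Table~\ref{t2}.

\begin{table}[H]
\[
\begin{array}{|l|c|c|}\hline
L & d & \eps\\ \hline
L_m(q),\ PSp_{2m}(q),\ \Omega_{2m+1}(q),\ m\ge3 & \text{largest prime}\le m & +\\
P\Omega^+_{2m}(q),\ m\ge4 & \text{largest prime}\le m & +\\
P\Omega^-_{2m}(q),\ m\ge4 & \text{largest prime}\le m-1 & +\\
U_m(q),\ m\ge3,\ (m,q)\ne(3,2),(4,2) & \text{largest prime}\le m & -\\
E_6(q) & 5 & +\\
{}^2E_6(q) & 5 & -\\
E_7(q),\ E_8(q) & 7 & +\\ \hline
\end{array}
\]
\caption{Groups reduced to $L_d^\eps(q)$}\label{t2}
\end{table}

Here $\bG$ has an $F$-stable Levi subgroup whose derived group $\bS$ has type $A_{d-1}$ and for which $S=O^{p'}(\bS^F)$ is a central quotient of $SL_d^\eps(q)$. For $\eps=+$, take a subdiagram $A_{d-1}$ consisting of $F$-fixed nodes. For $U_m(q)$, use a non-degenerate $d$-dimensional subspace. For ${}^2E_6(q)$, do the same inside the Levi subgroup of type ${}^2A_5$.

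Let $r$ be the test prime given for $L_d^\eps(q)$ in Table~\ref{t1}. Then $r\ge7$, and $\eps q$ has order $d$ modulo $r$. Let $\bT_0$ be a Singer torus of $\bS$, so that $|\bT_0^F|=(q^d-\eps)/(q-\eps)$ and the Sylow $r$-subgroup of $\bT_0^F$ is cyclic. On the characters of $\bT_0$, the map $F$ acts as $\eps q$ times a map with irreducible characteristic polynomial $\Phi_d$. So $\bT_0$ has no proper non-trivial $F$-stable subtorus.

Exactly one of the factors $q^i\pm1$ in the order formula for $\bG^F$ is divisible by $r$; for the classical groups this uses Bertrand's postulate. That factor is $q^d-\eps$ or $q^{2d}-1$. Hence $|\bT_0^F|_r=|\bG^F|_r$ and $r$ is admissible. We take $R\le\bT_0$. Since $r\ne d$, it is a non-central subgroup of $S$.

Let $x\in N_{\Aut(L)}(R)$. By Lemma~\ref{torus} it normalizes $\bT_0$, and we claim that it normalizes $\bS$. Let $\bT\ge\bT_0$ be a maximal torus of the Levi subgroup. The roots of $\bS$ with respect to $\bT$ form the set $\Psi$ of those roots whose coroots take their values in $\bT_0$. The connected group $C_{\bG}(\bT_0)$ is generated by $\bT$ and the root subgroups for the roots $\alpha$ orthogonal to $\Psi$. For such an $\alpha$ and $\beta\in\Psi$, the sum $\alpha+\beta$ is not a root. This is clear if there is one root length. In types $B_m$ and $C_m$ we have $\Psi=\{e_i-e_j: i\ne j,\ i,j\le d\}$, and $\alpha$ involves only $e_{d+1},\dots,e_m$ because $d\ge3$. It follows that $C_{\bG}(\bT_0)$ normalizes $\bS$.

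Now $\bT$ and $\bT^x$ are maximal tori of $C_{\bG}(\bT_0)$, so $\bT^{xc}=\bT$ for some $c\in C_{\bG}(\bT_0)$. Since $xc$ normalizes $\bT$ and $\bT_0$, it preserves $\Psi$ and normalizes $\bS$. This proves the claim. Thus $x$ normalizes $S$, and $r$ is a test prime for $L$ by Lemma~\ref{descent}.

\medskip
\noindent\textbf{b)} $L=PSp_4(q)$ or $F_4(q)$, with $q$ odd.

Let $h=4$ or $12$, respectively, and $r=r_h$. Let $\bT_0$ be a Coxeter torus. Then $\bT_0^F$ is cyclic of order $\Phi_h(q)$ and contains a Sylow $r$-subgroup of $\bG^F$. So $r$ is admissible, and since $\Phi_h$ is irreducible, Lemma~\ref{torus} applies with $R\le\bT_0$.

The long root subgroups with respect to $\bT_0$ generate an $F$-stable subgroup $\bS\ge\bT_0$ of type $A_1A_1$ or $D_4$. As $p$ is odd, the automorphisms of $L$ preserve root lengths. Hence $N_{\Aut(L)}(R)$ normalizes $\bS$ and $S=O^{p'}(\bS^F)$. Since $r$ divides $|\bS^F|$, the group $S$ is quasisimple with $S/Z(S)\cong L_2(q^2)$ or ${}^3D_4(q)$, and it contains $R$ as a non-central subgroup. By Table~\ref{t1} and Lemma~\ref{descent}, $r$ is a test prime for $L$.

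\subsection{Sporadic groups}\label{spor}

We include $F_4(2)$ and ${}^2F_4(2)'$ here. Orders, centralizers and maximal subgroups are taken from \cite{Atl,W}. Each prime $r$ below divides $|L|$ exactly once, and $|\Out(L)|\le2$, so $r$ is admissible.

\medskip
\noindent\textbf{a)} If $R$ acts non-trivially on an $\ell$-subgroup, $\ell\ne r$, then it does so on the Frattini quotient. Hence $r$ divides $\ell^i-1$ for some prime power $\ell^i>1$ dividing $|L|$. For the groups in Table~\ref{t3} there is no such prime power, so (C) holds.

\begin{table}[H]
\[
\begin{array}{|l|c||l|c|}\hline
L & r & L & r\\ \hline
M_{11},\ M_{12},\ M_{22},\ HS,\ O'N & 11 & J_4 & 37\\
J_1,\ J_3,\ HN,\ Th & 19 & \mathbb M & 59\\
M_{23},\ M_{24},\ Co_3 & 23 & Ly & 67\\
Ru,\ Fi_{24}' & 29 & & \\ \hline
\end{array}
\]
\caption{Groups settled by their orders}\label{t3}
\end{table}

For $F_4(2)$, of order $2^{24}\cdot3^6\cdot5^2\cdot7^2\cdot13\cdot17$, take $r=17$. The same argument excludes odd $\ell$. The Borel--Tits theorem excludes $\ell=2$, as no proper parabolic subgroup has order divisible by $17$.

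\medskip
\noindent\textbf{b)} For the groups in Table~\ref{t4} it suffices to verify (C) inside each maximal subgroup $M\ge R$.

\begin{table}[H]
\[
\begin{array}{|l|c|l|}\hline
L & r & \text{maximal subgroups of order divisible by }r\\ \hline
J_2 & 7 & U_3(3),\ L_3(2){:}2\\
McL & 11 & M_{11},\ M_{22}\\
{}^2F_4(2)' & 13 & L_3(3){:}2,\ L_2(25)\\
Suz & 13 & G_2(4),\ L_3(3){:}2,\ L_2(25)\\
Co_1 & 13 & 3.Suz{:}2,\ (A_4\times G_2(4)){:}2\\
He & 17 & Sp_4(4){:}2\\
Fi_{23} & 17 & Sp_8(2),\ Sp_4(4){:}4\\
Co_2 & 23 & M_{23}\\
\mathbb B & 47 & 47{:}23\\ \hline
\end{array}
\]
\caption{Groups settled by their maximal subgroups}\label{t4}
\end{table}

The last line is clear. In the other lines $M$ has a single non-abelian composition factor. This factor satisfies (C) for the same $r$, by Table~\ref{t1}, by a), by an earlier line, or, for $Sp_8(2)$, by Lemma~\ref{ito} with $n=8$. So an $R$-invariant $\ell$-subgroup $Q\le M$ satisfies $[Q,R]=[Q,R,R]\le M_{\So}$. The radical $M_{\So}$ is trivial, of order $3$, or $A_4$, and $R$ centralizes it. Hence $[Q,R]=1$.

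\medskip
\noindent\textbf{c)} For $L=Fi_{22}$ take $r=11$. The group $C_L(R)$ is cyclic of order $22$, and its involution has centralizer $S\cong2.U_6(2)$. So $N_{\Aut(L)}(R)$ normalizes $S$. The test prime found above for $U_6(2)$ is $r_{10}=11$, and Lemma~\ref{descent} applies.

\medskip
By the classification of finite simple groups, Theorem~\ref{test} is proved.\qed

\section{The general case}

\noindent\textbf{Proof of the Main Theorem.} Condition (2) is a special case of (1). If (3) holds, then for $a\in A$ and $b\in B$ the group $\langle a,b\rangle$ is abelian modulo $G_{\So}$, which gives (1).

Now assume (2). If $g=a_1b_1$ with $a_1\in A$ and $b_1\in B$, then $\langle a^g,b\rangle$ is conjugate to $\langle a^{a_1},b^{b_1^{-1}}\rangle$. So for $a$ and $b$ as in (2),
\begin{equation}\label{conj}
\langle a^g,b\rangle\text{ is soluble for all }g\in G.\tag{$*$}
\end{equation}
Suppose that (3) fails, with $|G|$ as small as possible. Then the normal subgroup $[A,B]$ is insoluble; in particular $A\ne1\ne B$.

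\medskip
(i) \emph{$G$ has a unique minimal normal subgroup $N=L_1\times\dots\times L_k$, where the $L_i$ are copies of a non-abelian simple group $L$, and $C_G(N)=1$.}

\smallskip
Let $N\neq1$ be the last term of the derived series of $[A,B]$. Condition (2) passes to quotients, because $p$-elements lift to $p$-elements. By minimality, $[A,B]$ has soluble image in every proper quotient of $G$. So the perfect group $N$ lies in every non-trivial normal subgroup of $G$, and (i) follows.

\medskip
(ii) \emph{Either $AN=G$ or $N\le A$. The same holds for $B$.}

\smallskip
Suppose that $H=AN=A(B\cap H)$ is proper. By minimality $[A,B\cap H]\le H_{\So}\le C_G(N)=1$. Hence $B\cap H\unlhd H$ and $B\cap N\unlhd AB=G$. Since $A$ does not centralize $N$, we get $B\cap N=1$. Then $B\cap H$ centralizes $N$, so it is trivial and $H=A$.

\medskip
By Theorem~\ref{test} we can fix a test prime $r$ for $L$. For $y\in N$, let $y_i$ denote its component in $L_i$.

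\medskip
(iii) \emph{$r$ divides $|A\cap N|$ or $|B\cap N|$.}

\smallskip
As $|G|$ divides $|A||B|$, the order of $N$ divides $|A\cap N|\,|B\cap N|\,|G:N|$. Now $r^k$ divides $|N|$. On the other hand $|G:N|$ divides $|\Out(L)|^k\,k!$, which is not divisible by $r^k$.

\medskip
(iv) \emph{If $r$ divides $|A\cap N|$, then $B$ is an $r$-group. The same holds with $A$ and $B$ interchanged.}

\smallskip
By (ii), either $N\le A$ or $A$ permutes the $L_i$ transitively. So the projections of $A\cap N$ to the $L_i$ all have the same order, and a Sylow $r$-subgroup $P$ of $A\cap N$ projects non-trivially to each $L_i$. No group is the union of two proper subgroups. Hence for any $i,j$ there is $y\in P$ with $y_i\ne1\ne y_j$.

Suppose that $x\in B$ has prime order different from $r$. By \eqref{conj}, $\langle y^g,x\rangle$ is soluble for all $y\in P$ and $g\in G$.

If $x$ normalizes every $L_i$, then it acts non-trivially on some $L_i$. Choose $y\in P$ with $y_i\ne1$. For each $g\in L_i$, the automorphisms of $L_i$ induced by $y_i^g$ and $x$ generate a soluble group. This is impossible, as $r$ is a test prime.

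So $L_i^x=L_j$ for some $i\ne j$. Choose $y\in P$ with $y_i\ne1\ne y_j$. For $g\in L_j$, the elements $y^g$ and $y^{gx}$ of $\langle y^g,x\rangle\cap N$ have components $y_j^g$ and $y_i^x$ in $L_j$. Thus $\langle y_j^g,y_i^x\rangle$ is soluble for all $g\in L_j$, which is impossible for the same reason.

\medskip
(v) \emph{The contradiction.}

\smallskip
By (iii), (iv) and symmetry we may assume that $B$ is an $r$-group. Then $B\cap N=1$, since otherwise (iv) would make $A$, and so $G$, an $r$-group. Let $x\in B$ have order $r$. As $x\notin N$ and $r\nmid|\Out(L)|$, the element $x$ moves some factor, say $L_1$. The factors $L_1^{x^i}$, $0\le i<r$, are then distinct.

Take $u\in L_1$ of prime order $s\ne r$. Since $r$ is a test prime, there is $z\in L_1$ of order $r$ such that $\langle z,u\rangle$ is insoluble. The subgroup $U=\langle u^{z^i}:0\le i<r\rangle$ is normal in $\langle z,u\rangle$ with cyclic quotient, so it is insoluble too. The element
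\[
w=\prod_{i=0}^{r-1}\bigl(u^{z^i}\bigr)^{x^i}\in N
\]
has order $s$. Since $|G:A|$ is a power of $r$, some conjugate of $w$ lies in $A$, and $\langle w,x\rangle$ is soluble by \eqref{conj}. But $w^{x^{-i}}$ has component $u^{z^i}$ in $L_1$. So the projection of $\langle w,x\rangle\cap N$ to $L_1$ contains $U$, a contradiction.\qed

\medskip
The theorems of \cite{T,GKPS,C} were not invoked in the argument. As observed in \cite{HKMP}, they follow from the Main Theorem.

\begin{cor}
Let $G$ be a group.
\begin{itemize}
\item[a)] If $x\in G$ generates a soluble group with each element of $G$, then $x\in G_{\So}$.
\item[b)] If $G$ is the product of soluble $\So$-connected subgroups $A$ and $B$, then $G$ is soluble.
\end{itemize}
\end{cor}

\begin{proof}
In a), put $A=G$ and $B=\langle x\rangle$. In both parts $[A,B]\le G_{\So}$, so $BG_{\So}$ is a soluble normal subgroup of $G$ and $B\le G_{\So}$. In b), the same holds for $A$.
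\end{proof}

\end{document}
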